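# Optimal gluing formulas and a complexity dichotomy for the Krushkal and Bollobás–Riordan polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moffatt and Thompson proved a tensor product formula for the Krushkal and Bollobás–Riordan polynomials in which each factor is attached along one edge, by a "packaged" 2-sum. We extend it to gluing along arbitrary cuts, packaged or not, with explicit coefficients valid at every parameter value. We determine the exact number of terms that any splitting formula needs. We then use substitution to classify the complexity of evaluating both polynomials at every algebraic point.

## 1. Introduction

Ribbon graphs may be non-orientable. Let $G$ have edge set $E$, with $v$ vertices, $f$ faces and $c$ components. For $F\subseteq E$, let $k(F)$ and $\ell(F)$ count the components and boundary components of the spanning subgraph $F$. Let $k^*(F)$ count the components of the spanning subgraph $E\setminus F$ of the dual $G^*$. These two subgraphs have Euler genera
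$$g(F)=2k(F)-v+|F|-\ell(F),\qquad g^*(F)=2k^*(F)-f+|E\setminus F|-\ell(F).\tag{1}$$
The Krushkal polynomial [Kr, But] and the Bollobás–Riordan polynomial [BR] are
$$K(G;X,Y,A,B)=\sum_{F}X^{k(F)-c}\,Y^{k^*(F)-c}A^{g(F)}B^{g^*(F)},$$
$$R(G;x,y,z)=\sum_F (x-1)^{k(F)-c}\,y^{|F|-v+k(F)}z^{g(F)}.$$
Our $A,B$ are the square roots of the last two variables of $K$ in [MT]. We have $K(G^*;X,Y,A,B)=K(G;Y,X,B,A)$. For plane $G$, the polynomial $K$ equals the Tutte polynomial $T(G;X+1,Y+1)$.

As in [MT], gluing formulas are stated for the renormalisation
$$Z(G)=\sum_F w^{|F|}\alpha^{\ell(F)}\beta^{k(F)}\gamma^{k^*(F)}.\tag{2}$$
Write $Z^\circ$ for the polynomial $Z/(\beta\gamma)$. For connected $G$ and $AB\neq0$, (1) gives
$$K=A^{2-v}B^{2+|E|-f}Z^\circ,\quad\text{where}\quad w=\frac AB,\quad \alpha=\frac1{AB},\quad \beta=XA^2,\quad \gamma=YB^2.\tag{3}$$

### Previous results

For the Tutte polynomial, Brylawski [Bry] proved the tensor product formula. Negami [Ne] proved a splitting formula along any number of vertices, whose singular cases were studied by Burgos [Bur].

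Huggett and Moffatt [HM] and Ellis-Monaghan and Moffatt [EM] proved tensor product formulas for $R$ under restrictions. Moffatt, Noble and Thompson [MNT] treated transition polynomials of multimatroids.

The strongest result I know for $K$ and $R$ is that of Moffatt and Thompson [MT, Theorem 3.6]. It concerns *packaged* ribbon graphs, whose vertices and faces are partitioned into classes. It says that attaching $H$ to an edge by a packaged 2-sum amounts to giving that edge five weights. These solve a $5\times5$ linear system whose right-hand side comes from five minors of $H$.

That theorem has three limitations.

- Each factor is attached along a single edge.
- The system is singular at some important parameter values, including $\alpha=1$ and $\gamma=1$.
- The packaged sum can differ from the ordinary sum. The ordinary 2-sum of two plane loops has $Z=\alpha^2\beta^2\gamma^2$, whereas their packaged 2-sum has $Z=\alpha^2\beta\gamma^2$.

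A principal use of Brylawski's formula is in complexity theory. Put $\zeta=e^{2\pi i/3}$. Let $\mathcal E$ consist of the hyperbola $(x-1)(y-1)=1$ and the points
$$(1,1),\ (-1,-1),\ (0,-1),\ (-1,0),\ (i,-i),\ (-i,i),\ (\zeta,\zeta^2),\ (\zeta^2,\zeta).$$
For fixed algebraic $(x,y)$ the following are known.

- **Jaeger–Vertigan–Welsh [JVW].** Evaluating $T(\cdot\,;x,y)$ on graphs takes polynomial time if $(x,y)\in\mathcal E$, and is #P-hard otherwise.
- **Vertigan [Ve].** It is #P-hard on planar graphs unless $(x-1)(y-1)\in\{1,2\}$ or $(x,y)\in\{(1,1),(-1,-1),(\zeta,\zeta^2),(\zeta^2,\zeta)\}$.

Vertigan's theorem shows that $K$ is hard outside two hypersurfaces and four planes. I know of no classification on those sets, where the embedding decides the answer. Whistler [Wh] recently proved that the related problem of counting quasi-trees is #P-complete. The paper [BDM] concerns a different polynomial of Bollobás and Riordan, the coloured Tutte polynomial.

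### New results

**Theorem A** (Section 3) is an explicit tensor product formula for cuts of any size. It holds at all parameter values and covers both ordinary and packaged gluing. Its packaged one-edge case is [MT, Theorem 3.6].

**Theorem B** (Section 4) gives the least possible number of terms in a splitting formula for $Z$, for every cut size and all parameters with $w\ne0$. For ordinary ribbon graphs glued along $h$ edges, the generic number is
$$(4h-1)!!\,\mathrm{Bell}(2h)^2\ \text{ for }K,\qquad (4h-1)!!\,\mathrm{Bell}(2h)\ \text{ for }R.$$
For $h=1$ these are $12$ and $6$. So no five-term formula covers all ordinary 2-sums.

**Theorem C.** *Fix algebraic numbers $X,Y,A,B$. Evaluating $K(\cdot\,;X,Y,A,B)$ on ribbon graphs takes polynomial time in the following cases, and is #P-hard in all others:*

1. *$AB=1$, $YB^2=1$ and $(X+1,Y+1)\in\mathcal E$;*
2. *$AB=1$, $XA^2=1$ and $(X+1,Y+1)\in\mathcal E$;*
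3. *$X=Y=-2$, $AB=1$ and $A^2=-1$;*
4. *$X=Y=-2$ and $A^2=B^2=-\frac12$.*

**Corollary D.** *For fixed algebraic $x,y,z$, evaluating $R(\cdot\,;x,y,z)$ takes polynomial time if $z=1$ and $(x,y+1)\in\mathcal E$, if $(x,y)=(1,0)$, or if $(x,y,z)=(-1,-2,\pm\frac12)$. Otherwise it is #P-hard.*

Hardness is under polynomial-time Turing reductions, with arithmetic in a fixed number field.

## 2. Networks

A *network* with boundary set $\Lambda$ consists of:

- finitely many *nodes*, each with a positive even number of *ports*;
- *arcs*, which pair up the set of all ports and elements of $\Lambda$, together with some closed arcs called *circles*;
- two sets of pairs of arcs, the *v-ties* and the *f-ties*.

Elements of $\Lambda$ are *ends*. The network is *closed* if $\Lambda=\emptyset$. No embedding is involved. The word "tie" is borrowed from [AJ].

Suppose the ends of $H$ are identified with the ports of a node $e$ of $G$. To *substitute* $H$ for $e$, remove $e$ and concatenate arcs, keeping all ties. Write $G\otimes\{H_e\}$ for the result of substituting networks $H_e$ for some of the nodes of $G$. If $G$ and $H$ have the same boundary, concatenation gives a closed network $G\cdot H$.

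Order set partitions so that $p\le p'$ means that $p$ refines $p'$. Write $|p|$ for the number of blocks of $p$. A *diagram* on $\Lambda$ is a triple $(m,p,q)$, where $m$ is a perfect matching of $\Lambda$ and $p,q\ge m$ are partitions. We regard it as a network with no nodes or circles. Its arcs are the pairs of $m$. Arcs in the same block of $p$ are v-tied, and arcs in the same block of $q$ are f-tied.

Work over a field of characteristic zero containing $w,\alpha,\beta,\gamma$. These may be numbers or indeterminates. Let $W_\Lambda$ be the vector space whose basis is the set of diagrams on $\Lambda$.

In a network $N$ without nodes, the two kinds of ties generate two equivalence relations on arcs. Call their classes *v-classes* and *f-classes*, and call a class *closed* if it consists of circles. The arcs and classes induce a diagram $(m,p,q)$ on $\Lambda$. Put
$$[N]=\alpha^{\#\text{circles}}\,\beta^{\#\text{closed v-classes}}\,\gamma^{\#\text{closed f-classes}}\,(m,p,q)\in W_\Lambda.$$

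In a *weighted* network, each node $e$ carries a linear combination $\omega_e$ of diagrams on its ports. Define $[N]$ by substituting the $\omega_e$ and expanding multilinearly. For closed $N$ this is a scalar, denoted $Z(N)$. If $N$ is also nonempty, every term contains the factor $\beta\gamma$. Omitting that factor defines $Z^\circ(N)$.

**Lemma 1.** *Substituting a weighted network $H$ for a node has the same effect on $[\,\cdot\,]$, and on $Z^\circ$, as giving that node the weight $[H]$.*

*Proof.* By multilinearity, assume that $H$ has no nodes and that diagrams have been substituted for all other nodes. Replacing $H$ by its induced diagram removes its circles and its closed classes. Every other class of $H$ keeps an arc, and equivalence among the remaining arcs is unchanged. So the factor lost is exactly the coefficient in $[H]$. For $Z^\circ$, cancel $\beta\gamma$ in this polynomial identity. ∎

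### Ribbon graphs as networks

For a matching $m$ of four points, write $m,m^{\rm v},m^{\rm f},m^{\rm vf}$ for the four diagrams with matching $m$. The superscript lists the ties between the two arcs.

Represent a ribbon graph by its arrow presentation. This consists of the vertex boundaries, with two arrows marking where each edge is attached, directed along that edge's boundary. Make each edge $e$ a node whose ports are the four endpoints of its arrows. The arcs are the remaining pieces of the vertex boundaries.

Let $\delta_e$ match the two endpoints of each arrow. Let $\kappa_e$ match the head of each arrow to the tail of the other. Let $\chi_e$ be the third matching.

Conversely, every closed tie-free network with four-port nodes, with an ordered pair $(\delta_e,\kappa_e)$ of distinct matchings at each node, comes from a ribbon graph. A *ribbon tangle* is such a network with ends allowed.

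Substituting all the $\delta_e$ gives the vertices, and substituting all the $\kappa_e$ gives the faces. Now substitute $\kappa_e^{\rm v}$ for $e\in F$ and $\delta_e^{\rm f}$ for $e\notin F$. The circles are the boundary components of $F$. The v-classes arise from the vertices by merging the ends of the edges in $F$, so there are $k(F)$ of them. Dually, there are $k^*(F)$ f-classes. Hence the *standard weight*
$$\omega_e=\delta_e^{\rm f}+w\,\kappa_e^{\rm v}$$
gives (2). Ribbon tangles carry standard weights unless we say otherwise.

Removing $h$ nodes from a ribbon graph leaves a ribbon tangle with $4h$ ends, and every such tangle arises in this way. A *sum along $h$ edges* is $G\cdot H$ for two such tangles. When $h=1$ and arrows are identified with arrows, this is the ordinary 2-sum.

For a packaged ribbon graph, add v-ties between all arcs in each vertex class, and f-ties between all arcs in each face class. The five operations of [MT] are deletion, contraction, Penrose-contraction, merge-deletion and merge-contraction. They are, respectively, the substitutions of
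$$\delta_e^{\rm f},\quad \kappa_e^{\rm v},\quad \chi_e^{\rm vf},\quad \delta_e^{\rm vf},\quad \kappa_e^{\rm vf}.\tag{4}$$
So the polynomial $\mathbf Q$ of [MT] is $Z$ with the coefficients $a_e,b_e,c_e,x_e,y_e$ on these five diagrams: the two have the same recursion and the same edgeless values. The packaged 2-sum is substitution with these ties kept.

## 3. The gluing formula

Let $\mu$ be the Möbius function of the partition lattice, and put
$$\xi_{m,p,q}=\sum_{p'\ge p,\ q'\ge q}\mu(p,p')\,\mu(q,q')\,(m,p',q').$$
Write $(t)_j=t(t-1)\cdots(t-j+1)$. Call a pair $(p,q)$ of partitions *admissible* if every block of $p\wedge q$ has even size and $(\beta)_{|p|}(\gamma)_{|q|}\ne0$.

We use the following known spectral decomposition [HW, CM, ZJ]. Let $|D|=2j$, and let $\Gamma_D=(\alpha^{|m\vee m'|})$ be indexed by the perfect matchings of $D$. The permutation module on these matchings is the multiplicity-free sum of the irreducible $\mathrm{Sym}(D)$-modules $V_{2\lambda}$, for $\lambda\vdash j$. If $\Pi_\lambda$ is the projection onto $V_{2\lambda}$, then
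$$\Gamma_D=\sum_{\lambda\vdash j} z_\lambda\Pi_\lambda,\qquad z_\lambda=\prod_{a\ge1}\prod_{b=1}^{\lambda_a}(\alpha+2b-a-1).$$
The *Weingarten matrix* $\mathrm{Wg}_D=\sum_{z_\lambda\ne0}z_\lambda^{-1}\Pi_\lambda$ therefore satisfies $\Gamma_D\mathrm{Wg}_D\Gamma_D=\Gamma_D$. The rank of $\Gamma_D$ is
$$d_j(\alpha)=\sum_{\lambda\vdash j,\ z_\lambda\ne0}\dim V_{2\lambda}.$$

For a weighted network $H$ with boundary $\Lambda$, define
$$\Phi(H)=\sum_{(p,q)\text{ admissible}}\ \sum_{m,m'\le p\wedge q}\frac{\prod_{D\in p\wedge q}\mathrm{Wg}_D(m|_D,m'|_D)}{(\beta)_{|p|}(\gamma)_{|q|}}\;Z(H\cdot\xi_{m',p,q})\;\xi_{m,p,q}.\tag{5}$$
Here $Z(H\cdot\xi)$ is expanded linearly. Thus (5) uses only the values $Z(H\cdot s)$, for diagrams $s$, at the given parameters. The closures $H\cdot s$ play the role of the minors in Brylawski's formula.

**Theorem A.** *Let $\alpha,\beta,\gamma$ be arbitrary.*

*(a) Let $G$ be a closed weighted network, and substitute weighted networks $H_e$ for any set of its nodes, with any numbers of ports. Then*
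$$Z(G\otimes\{H_e\})=Z\big(G;\ \omega_e=\Phi(H_e)\big),$$
*where the other nodes keep their weights. In particular, $Z(H'\cdot H)=Z(H'\cdot\Phi(H))$ whenever $H'$ and $H$ have the same boundary.*

*(b) Let $p_0,q_0$ be partitions of the ends of $H$. Suppose that ends in a common block of $p_0$ lie on equal or v-tied arcs, and likewise for $q_0$ and f-ties. Let $\mathcal D$ be the set of diagrams with $p\ge p_0$ and $q\ge q_0$. Then only pairs with $p\ge p_0$ and $q\ge q_0$ contribute to (5), and $\Phi(H)=\sum_{s\in\mathcal D}\phi_s s$ satisfies*
$$\sum_{s\in\mathcal D}Z(s\cdot s')\,\phi_s=Z(H\cdot s')\qquad(s'\in\mathcal D).\tag{6}$$

*Proof.* Define a symmetric bilinear form on $W_\Lambda$ by $\langle s,s'\rangle=Z(s\cdot s')$. Explicitly,
$$\langle(m,p,q),(m',p',q')\rangle=\alpha^{|m\vee m'|}\beta^{|p\vee p'|}\gamma^{|q\vee q'|}.\tag{7}$$
By Lemma 1, $Z(H'\cdot H)=\langle[H'],[H]\rangle$.

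We block-diagonalise this form by Möbius inversion, in the manner of Lindström [Li]. The $\xi$'s form a basis, and $(m,p,q)=\sum_{P\ge p,\,Q\ge q}\xi_{m,P,Q}$. We claim that
$$\langle\xi_{m,p,q},\xi_{m',p',q'}\rangle=\begin{cases}(\beta)_{|p|}(\gamma)_{|q|}\,\alpha^{|m\vee m'|}&\text{if }(p,q)=(p',q'),\\0&\text{otherwise.}\end{cases}\tag{8}$$
Indeed, on two diagrams the form defined by the right side of (8) takes the value
$$\alpha^{|m\vee m'|}\sum_{P\ge p\vee p'}(\beta)_{|P|}\sum_{Q\ge q\vee q'}(\gamma)_{|Q|}.$$
This equals (7), because $\sum_{P\ge p}(t)_{|P|}=t^{|p|}$.

A matching $m\le p\wedge q$ is a choice of a perfect matching in each block of $p\wedge q$. So the Gram matrix in the $\xi$ basis is
$$M=\bigoplus_{(p,q)}\ (\beta)_{|p|}(\gamma)_{|q|}\bigotimes_{D\in p\wedge q}\Gamma_D,\tag{9}$$
where the sum is over pairs for which all blocks of $p\wedge q$ are even.

Let $M^+$ be block diagonal, with block $\big((\beta)_{|p|}(\gamma)_{|q|}\big)^{-1}\bigotimes_D\mathrm{Wg}_D$ for admissible $(p,q)$ and zero blocks otherwise. Then $MM^+M=M$, and (5) says that $\Phi(H)=M^+M[H]$. Hence $[H]-\Phi(H)$ is orthogonal to all of $W_\Lambda$.

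By Lemma 1, $Z(G\otimes\{H_e\})=Z(G;\omega_e=[H_e])$. As a function of one weight $\omega_e$, this is $\langle[G-e],\omega_e\rangle$, where $G-e$ has the ports of $e$ as its ends. We may therefore replace each $[H_e]$ by $\Phi(H_e)$ in turn. This proves (a).

In (b), $[H]$ lies in the span of $\mathcal D$. This is also the span of the $\xi_{m,p,q}$ with $p\ge p_0$ and $q\ge q_0$, so it is a sum of blocks of (9). Hence the other blocks contribute nothing to $M^+M[H]$. Equation (6) is $\langle\Phi(H),s'\rangle=\langle[H],s'\rangle$. ∎

**Recovering [MT, Theorem 3.6].** Remove one node $e$ from a packaged ribbon graph. Part (b) applies with $p_0=\delta_e$ and $q_0=\kappa_e$, and $\mathcal D$ consists of the five diagrams (4). Then (6) is the linear system of [MT]. By (9), its determinant is
$$\alpha^7\beta^5\gamma^5(\alpha-1)^2(\alpha+2)(\beta-1)(\gamma-1).$$
For indeterminate parameters $\Phi(H)$ is therefore its unique solution, and (a) is their theorem.

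## 4. The exact number of terms

Let $W$ be the space spanned by the diagrams on $\{1,2,1',2'\}$. It is an associative algebra: join the ends $1',2'$ of the first factor to the ends $1,2$ of the second, and apply $[\,\cdot\,]$. Name the three matchings
$$I=\{11',22'\},\qquad S=\{12',21'\},\qquad C=\{12,1'2'\}.$$
Relabelling the four ends induces every permutation of $I,S,C$.

The next theorem computes the rank of a connection matrix, in the spirit of [FLS]. Its lower bound uses only ordinary ribbon tangles with standard weights.

**Theorem B.** *Let $w\neq0$, let $\alpha,\beta,\gamma$ be arbitrary, and let $|\Lambda|=2n>0$. Consider identities*
$$Z(G\cdot H)=\sum_{j=1}^{\rho}\phi_j(G)\,\psi_j(H)$$
*valid for all ribbon tangles $G,H$ with boundary $\Lambda$, where the $\phi_j,\psi_j$ are arbitrary functions. The least possible $\rho$ is*
$$\rho_n=\sum_{(p,q)\text{ admissible}}\ \prod_{D\in p\wedge q}d_{|D|/2}(\alpha).$$

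*Proof.* The least $\rho$ is the rank of the matrix $(Z(G\cdot H))_{G,H}$. By (9), $\rho_n$ is the rank of the form (7). So it suffices to show that the vectors $[H]$ of ribbon tangles span $W_\Lambda$.

Let $L\subseteq W$ be their span in the case of four ends. It is closed under products and relabelling. It contains the tie-free diagram $C$, and it contains $m^{\rm f}+w\,m'^{\,\rm v}$ for all matchings $m\ne m'$. Hence it contains
$$I^{\rm f}-C^{\rm f}=(I^{\rm f}+wS^{\rm v})-(C^{\rm f}+wS^{\rm v}).$$
We have $I^{\rm f}I^{\rm f}=I^{\rm f}$, $I^{\rm f}C^{\rm f}=C^{\rm f}$ and $C^{\rm v}I^{\rm f}=C^{\rm v}$. Also $C^{\rm v}C^{\rm f}=\alpha C$, because the middle circle is v-tied to one outer arc and f-tied to the other. Therefore
$$(I^{\rm f}+wC^{\rm v})(I^{\rm f}-C^{\rm f})=(I^{\rm f}-C^{\rm f})+wC^{\rm v}-w\alpha C.$$
As $w\ne0$, we get $C^{\rm v}\in L$. Then $I^{\rm v}\in L$ by relabelling, and $I^{\rm f}=(I^{\rm f}+wC^{\rm v})-wC^{\rm v}\in L$.

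Every diagram on $\Lambda$ is obtained from its tie-free matching by inserting nodes of weight $I^{\rm v}$ or $I^{\rm f}$ on pairs of arcs. By Lemma 1 it is a linear combination of vectors of ribbon tangles. ∎

For generic parameters, $\rho_n$ is the number of diagrams, namely $(2n-1)!!\,\mathrm{Bell}(n)^2$. The polynomial $R$ corresponds to $\gamma=1$; see (13). Then $q$ must have one block, and generically $\rho_n=(2n-1)!!\,\mathrm{Bell}(n)$. Taking $n=2h$ gives the numbers in the introduction.

## 5. The easy points

Both $K$ and $T$ are multiplicative over components, so it is enough to consider connected inputs. For a connected graph $H$ and $u\ne0$,
$$\sum_F u^{|F|}\theta^{k(F)-1}=u^{v-1}\,T(H;1+\theta/u,\,1+u).\tag{10}$$
Note also that (3) gives $X=\alpha\beta/w$ and $Y=\alpha\gamma w$. We treat the four cases of Theorem C.

**Cases 1 and 2.** In case 1 we have $\alpha=\gamma=1$, so $Z^\circ=w^{v-1}T(G;X+1,Y+1)$ by (10). This is easy by [JVW]. Case 2 is dual.

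**Case 3.** Here $\alpha=1$, $\beta=\gamma=2$ and $w=-1$. Let $\sigma$ and $\tau$ range over the $\mathbb F_2$-valued functions on vertices and faces respectively. Let $d\sigma(e)$ be the sum of $\sigma$ over the two ends of $e$, and $d\tau(e)$ the sum of $\tau$ over its two sides. Expanding the product shows that
$$Z=\sum_{\sigma,\tau}\prod_e\big(\mathbf 1[d\tau(e)=0]-\mathbf 1[d\sigma(e)=0]\big).$$
The factor at $e$ is $(-1)^{d\tau(e)}$ if $d\sigma(e)+d\tau(e)=1$, and is zero otherwise. So $Z$ is the sum of a character over the solutions of a linear system over $\mathbb F_2$. Gaussian elimination computes it.

**Case 4.** Here $\beta=\gamma=1$, so ties have no effect. The pair $(\alpha,w)$ is $(-2,1)$ or $(2,-1)$. Call these two pairs *exceptional*. Both are handled by classical identities.

If $\alpha=-2$, then $\delta+\kappa+\chi$ pairs with every diagram to give $\alpha^2+2\alpha=0$. This is Penrose's binor identity. Each weight $\delta+\kappa$ may thus be replaced by $-\chi$, leaving a single term.

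If $\alpha=2$, then $\alpha^{\ell}$ counts the 2-colourings of the circles. So $Z$ is a contraction of tensors on $\mathbb C^2$. The tensor at a node is
$$\mathbf 1[a=b]\,\mathbf 1[c=d]-\mathbf 1[a=d]\,\mathbf 1[b=c]=\varepsilon_{ac}\varepsilon_{bd},\qquad \varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
It factors along $\chi$. Hence $Z$ is a product of traces of products of $2\times2$ matrices, with one trace for each circle of the all-$\chi$ substitution.

## 6. Hardness when $AB\ne0$

Here $w\alpha\ne0$, while $\beta$ and $\gamma$ may vanish. By (3), evaluating $K$ is equivalent to evaluating $Z^\circ$. For disconnected graphs we use $Z^\circ(G)=(\beta\gamma)^{c-1}\prod_j Z^\circ(G_j)$, where the $G_j$ are the components. Duality sends $(w,\alpha,\beta,\gamma)$ to $(1/w,\alpha,\gamma,\beta)$.

We use two constructions.

**One-face embeddings.** Every connected graph has a one-face embedding, which can be found in polynomial time. Start from any embedding. While there are two faces, some edge borders two distinct faces, and a half-twist of that edge merges them. In a one-face ribbon graph, $k^*(F)=1$ for all $F$.

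**Chains.** To replace an edge by an *$r$-chain*, label its ports so that $(\delta,\kappa)=(I,S)$, and substitute the product of $r$ nodes with $(\delta,\kappa)=(I,S)$. This produces $r$ parallel edges. The vertices are unchanged. For odd $r$ the number of faces is also unchanged, since $S^r=S$.

### 6.1 The case $\alpha=1$

On one-face embeddings, (10) gives $Z^\circ=w^{v-1}T(G;1+\beta/w,1+w)$. By [JVW] and duality, the problem is hard unless both
$$(1+\beta/w,\,1+w)\quad\text{and}\quad(1+\gamma w,\,1+1/w)$$
lie in $\mathcal E$. Suppose they do. If $\gamma=1$ or $\beta=1$, we are in case 1 or 2.

Otherwise neither point is on the hyperbola, and neither is $(1,1)$. The remaining points of $\mathcal E$ satisfy $|y-1|\ge1$, with equality only at $(-1,0)$. Thus $|w|\ge1$ and $|1/w|\ge1$, so both points are $(-1,0)$. This gives $w=-1$ and $\beta=\gamma=2$, which is case 3.

### 6.2 The exceptional pairs

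Let $w=\pm1$ and $\alpha=-2w$. If $\beta=\gamma=1$, we are in case 4. If $\beta,\gamma\in\{1,2\}$ and they are not both $1$, then $XY=4\beta\gamma\in\{8,16\}$, and [Ve] gives hardness. By duality we may now assume $\beta\notin\{1,2\}$.

Take a one-face embedding of a connected graph $H$. Replace every edge by an $r$-chain, with $r$ odd, to obtain $G_r$. This has one face, so $Z^\circ(G_r)$ does not depend on $\gamma$. We may therefore compute it with $\gamma=1$ and ignore f-ties. Each chain then has weight
$$(I+wS^{\rm v})^r=(I-I^{\rm v})+2^r\cdot\tfrac12(I^{\rm v}+wS^{\rm v}).$$
By Lemma 1, $Z^\circ(G_r)$ is a polynomial in $2^r$ of degree at most $|E(H)|$. Interpolation recovers its constant term,
$$\alpha^{v}\sum_{F\subseteq E(H)}(-1)^{|F|}\beta^{k(F)-1}=\pm\alpha^vT(H;1-\beta,0).$$
This is hard, since $(1-\beta,0)\notin\mathcal E$.

### 6.3 All remaining points

Assume that $\alpha\notin\{0,1\}$ and that $(\alpha,w)$ is not exceptional. We prove hardness for all $\beta,\gamma$.

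For a finite set $\Omega\subset W$ with algebraic coefficients, let $\mathrm{Ev}(\Omega)$ be the problem of computing $Z^\circ$ for nonempty closed tie-free networks with weights in $\Omega$. Our problem is $\mathrm{Ev}(\{\omega_0\})$, where $\omega_0=I^{\rm f}+wS^{\rm v}$.

We may *adjoin* a weight $\omega'$ to $\Omega$ if $\mathrm{Ev}(\Omega\cup\{\omega'\})$ reduces to $\mathrm{Ev}(\Omega)$. We may always adjoin scalar multiples and relabellings of members of $\Omega$. By Lemma 1 we may also adjoin products. The next lemma is the usual Vandermonde interpolation argument.

**Lemma 2.** *Let $\omega=\sum_{j=1}^d\lambda_j\pi_j\in\Omega$, where the $\pi_j$ are orthogonal idempotents and all $\lambda_j\ne0$.*

*(a) We may adjoin the sum of those $\pi_j$ for which $|\lambda_j|$ is largest, and likewise for smallest.*

*(b) If $d=2$ and $|\lambda_1|\neq|\lambda_2|$, we may adjoin any algebraic linear combination of $\pi_1$ and $\pi_2$.*

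*Proof.* Suppose $N$ nodes carry the new weight. Giving them the weight $\sum_j x_j\pi_j$ instead yields a homogeneous polynomial $\sum_\nu c_\nu x^\nu$ of degree $N$, with polynomially many monomials. Giving them the weight $\omega^r$ yields $\sum_\nu c_\nu(\lambda^\nu)^r$, which we can compute by Lemma 1. Taking $r=1,2,\dots$ and solving a Vandermonde system gives the sum of the $c_\nu$ over each level set of $\nu\mapsto\lambda^\nu$.

A monomial uses only indices of largest modulus exactly when $|\lambda^\nu|=\max_j|\lambda_j|^N$. These monomials form a union of level sets. The same holds for the smallest modulus, which proves (a). In (b), all level sets are singletons. ∎

Call a weight *available* if it arises from $\omega_0$ by finitely many of these operations. For every finite set $\Omega$ of available weights, $\mathrm{Ev}(\Omega)$ reduces to our problem.

Write $\bar I,\bar S,\bar C$ for $I^{\rm vf},S^{\rm vf},C^{\rm vf}$. They span a commutative algebra with identity $\bar I$, in which
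$$\bar S^2=\bar I,\qquad \bar S\bar C=\bar C,\qquad \bar C^2=\alpha\bar C.$$
Put $\pi_\pm=\frac12(\bar I\pm\bar S)$.

**Step 1. Some $\bar I+u\bar S$ is available, with $u\ne0$ and $(\alpha,u)$ not exceptional.**

The elements $I^{\rm f},I^{\rm v},S$ commute. So
$$I^{\rm f}-\bar I,\qquad \tfrac12(I^{\rm v}-\bar I)(I\pm S),\qquad \pi_\pm$$
are five orthogonal idempotents. The weight $\omega_0$ is their combination with coefficients $1$, $\pm w$ and $1\pm w$, respectively. By the parallelogram law,
$$\max_\pm|1\pm w|^2\ge1+|w|^2>\max(1,|w|^2).$$
Discard any zero coefficient. Lemma 2(a) then makes one of $\pi_+$, $\pi_-$ and $\pi_++\pi_-=\bar I$ available.

If $\bar I$ is available, so is $\bar I\omega_0=\bar I+w\bar S$, and we take $u=w$. Otherwise $\bar I+\epsilon\bar S$ is available for some $\epsilon=\pm1$, and we take $u=\epsilon$. The pair $(\alpha,\epsilon)$ is not exceptional, since $\alpha=-2\epsilon$ would make $(\bar I+\epsilon\bar C)^2=\bar I$ available.

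**Step 2. Every algebraic linear combination of two of $\bar I,\bar S,\bar C$ is available.**

By relabelling and scaling, $\bar I+u\bar C$ and $\bar I+u^{-1}\bar C$ are available. We have the decompositions
$$\bar I+t\bar S=(1+t)\pi_++(1-t)\pi_-,\qquad \bar I+t\bar C=(\bar I-\bar C/\alpha)+(1+t\alpha)\,\bar C/\alpha.$$
By Lemma 2(b), it suffices to find one available weight of either form whose two coefficients are nonzero and have different moduli.

(i) If $\operatorname{Re}u\ne0$ and $u\ne\pm1$, then $\bar I+u\bar S$ works.

(ii) If $\operatorname{Re}u=0$, then $\alpha/u$ is a negative real multiple of $\alpha u$. One of these two nonzero numbers has nonnegative real part. Hence $|1+t\alpha|>1$ for $t=u$ or $t=1/u$, and $\bar I+t\bar C$ works.

(iii) Suppose $u=\pm1$ and $\lambda:=1+u\alpha\ne0$. If $|\lambda|\ne1$, then $\bar I+u\bar C$ works. Otherwise note that $\lambda\ne1$ since $\alpha\ne0$, and $\lambda\ne-1$ since $(\alpha,u)$ is not exceptional. Now
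$$(\bar I+u\bar C)^2=\bar I+u'\bar C,\qquad u'=u(1+\lambda).$$
Here $\operatorname{Re}u'\ne0$ and $u'\ne\pm1$, so (i) applies after relabelling.

(iv) Suppose $u=\pm1$ and $1+u\alpha=0$. As $\alpha\ne1$, we have $(\alpha,u)=(-1,1)$. The product $(\bar I+\bar S)(\bar I+\bar C)=\bar I+\bar S+2\bar C$ can be relabelled as
$$2\bar I+\bar S+\bar C=\pi_-+3(\pi_+-\bar C/\alpha)+2\,\bar C/\alpha.$$
Lemma 2(a) makes $\pi_-$ available. Now (iii) applies with $u=-1$.

**Step 3. Hardness.**

Consider a connected network whose weights lie in the span of $\bar I,\bar S,\bar C$. Every term of its expansion has one v-class and one f-class. So in $Z^\circ$ we may ignore ties and simply weight each circle by $\alpha$.

Suppose first that $\alpha^2\notin\{1,2\}$. Give each edge of a connected plane graph $G$ the available weight $\delta^{\rm vf}+\alpha^{-1}\kappa^{\rm vf}$. Since $\ell(F)=2k(F)-v+|F|$, we get
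$$Z^\circ=\sum_F\alpha^{\ell(F)-|F|}=\alpha^{2-v}\,T(G;1+\alpha^2,2).$$
This is hard by [Ve].

It remains to treat $\alpha=-1$ and $\alpha^2=2$. Put
$$P=\pi_-\ \text{ if }\alpha=-1,\qquad P=\bar I-\bar C/\alpha\ \text{ if }\alpha^2=2.$$
The weight $P$ is available and has three properties.

- It is idempotent.
- Joining its ports $1,2$, or its ports $1',2'$, gives zero.
- Its trace, obtained by joining $1$ to $1'$ and $2$ to $2'$, is $1$. In the two cases the trace is $(\alpha^2-\alpha)/2$ and $\alpha^2-1$.

We compute the permanent of an $N\times N$ zero-one matrix $(a_{ij})$, which is #P-hard [Va]. The permanent is multiplicative over the weak components of the associated digraph, so assume that this digraph is connected.

Take $N$ nodes of weight $P$. At node $i$, add an arc $L_i$ from port $1$ to port $2$, and an arc $L_i'$ from $1'$ to $2'$. Whenever $a_{ij}=1$, cut $L_i'$ and $L_j$ at new points and attach a new node to the four loose ends. Give it the weight $m^{\rm vf}+t\,m'^{\,\rm vf}$. Here $m$ restores the two arcs, while $m'$ joins their initial parts together and their final parts together. Call the node *active* when $m'$ is chosen.

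Then $Z^\circ$ is a polynomial in $t$ of degree at most $N^2$. We can interpolate it, because the powers $(\bar I+2\bar S)^r=3^r\pi_++(-1)^r\pi_-$ are nonzero multiples of weights $\bar I+t_r\bar S$ with distinct $t_r$.

By the second property, a set of active nodes contributes zero unless it meets every $L_j$ and every $L_i'$. If it has $N$ elements, it therefore defines a permutation supported on $(a_{ij})$. A cycle of length $r$ in this permutation contributes the trace of $P^r$, which is $1$. So the coefficient of $t^N$ is the permanent.

This completes the proof of Theorem C when $AB\neq0$.

## 7. Hardness when $AB=0$

By duality assume $A=0$, so that only sets with $g(F)=0$ contribute. We show that every such point is hard.

Given two arcs on the same vertex but on distinct faces, we may add a twisted loop with one end on each. Call it a *face link*. It merges the two faces and leaves the vertices unchanged.

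A *vertex link* is the same operation performed in the dual. It starts from two arcs on the same face but on distinct vertices, and merges those vertices.

A twisted loop stays twisted when its vertex is merged with another vertex. A subgraph containing a twisted loop has positive Euler genus. So $g(F)=0$ forces $F$ to omit every face link, and $g^*(F)=0$ forces $F$ to contain every vertex link. In the network, an omitted face link restores its two arcs and f-ties them. An included vertex link restores its two arcs and v-ties them.

### 7.1 The case $B\ne0$

Put $u=B^{-2}$. A connected ribbon graph with at least two faces has a vertex meeting two faces. So we can add face links to a connected $G$ until we reach a one-face graph $G'$. By (1),
$$K(G';X,Y,0,B)=B^{\,v+|E(G')|-1}\,\Psi(G),\qquad \Psi(G)=\sum_{F\subseteq E(G),\ g(F)=0}(Xu)^{k(F)-1}u^{|F|}.\tag{11}$$
It suffices to show that $\Psi$ is hard. If $X=0$, then on plane graphs $\Psi(G)=u^{v-1}T(G;1,1+u)$, which is hard by [Ve].

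Let $X\ne0$. Take any embedding of a connected graph $H$ with $n$ vertices and $N$ edges. Subdivide each edge $e$ into $e',e''$, and replace $e''$ by an $r$-chain. Call the result $G_r$.

Suppose $F$ uses $j$ edges of a chain. Ignoring f-ties, that chain contributes the diagram $I$ if $j=0$, and $I^{\rm v}S^j$ if $j\ge1$. Lowering a value $j\ge3$ by two therefore preserves $k(F)$ and $\ell(F)$, and lowers $g(F)$ by two. So $g(F)=0$ forces $j\le2$ in every chain.

There are $\binom rj$ ways to choose $j$ edges of a chain. Hence $\Psi(G_r)$ is a polynomial in $r$ of degree at most $2N$, and we can interpolate it. Its coefficient of $r^{2N}$ comes from the sets $F$ with $j=2$ in every chain. For such an $F$, put $U=\{e:e'\in F\}$. Then
$$k(F)=k_H(U),\qquad \ell(F)=n+N-|U|,\qquad |F|=2N+|U|.$$
Thus $g(F)=2(k_H(U)-n+|U|)$, which vanishes exactly when $U$ is a forest. The coefficient is
$$2^{-N}u^{2N}\sum_{U\text{ forest}}(Xu)^{k_H(U)-1}u^{|U|}=2^{-N}u^{2N+n-1}\,T(H;X+1,1).$$
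This is hard, since $(X+1,1)\notin\mathcal E$.

### 7.2 The case $A=B=0$

Counting perfect matchings in cubic bipartite graphs is #P-hard [DL]. Let $J$ be such a graph, with $n$ left vertices and $n$ right vertices. We construct a connected ribbon graph $G$ such that, for all $X,Y$,
$$K(G;X,Y,0,0)=2^n\cdot\#\{\text{perfect matchings of }J\}.\tag{12}$$

**An auxiliary graph.** Let $H$ have a vertex $o$, a vertex $c_i$ for each left vertex $i$ of $J$, and a vertex $u_{ij}$ for each edge $ij$ of $J$. Its edges are $ou_{ij}$ and $u_{ij}c_i$. It has $4n+1$ vertices and $6n$ edges. Partition the edges into $2n$ *triples*: for each left vertex $i$, the three edges $u_{ij}c_i$, and for each right vertex $j$, the three edges $ou_{ij}$.

Call a spanning tree of $H$ *good* if it omits exactly one edge from each triple. For each $i$, a spanning tree omits one edge from each of two of the three paths from $o$ to $c_i$. In a good tree, one of these two edges is at $c_i$ and the other is at $o$. The omitted edges at $o$ therefore form a perfect matching of $J$. Each perfect matching extends in two ways for each $i$. So the number of good trees is the right side of (12).

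**The ribbon graph.** Split each $c_i$ into three leaves, which turns $H$ into a tree. Embed this tree in the plane and double every edge, to obtain $G_0$. It has an outer face meeting every vertex, and one digon face for each edge of $H$.

Add $2n$ vertex links, using arcs of the outer face, to merge the three copies of each $c_i$. The three digons of each triple now meet a common vertex. Add $4n$ face links to merge the digons within each triple. The result is $G$.

**The contributing sets.** A contributing set $F$ consists of all the vertex links and a set $F_0\subseteq E(G_0)$. For any $F$ of this form, $\ell_G(F)=\ell_{G_0}(F_0)$.

Let $U\subseteq E(H)$ be the set of edges with at least one copy in $F_0$. Let $U'$ be the set with at least one copy outside $F_0$. Let $b$ be the number of triples meeting $U'$. Then
$$k_{G_0}(F_0)=6n+1-|U|,\qquad k_G(F)=k_H(U),$$
$$k^*_{G_0}(F_0)=6n+1-|U'|,\qquad k^*_G(F)=1+2n-b.$$
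Both genera of $F_0$ in $G_0$ are zero. Comparing (1) for $G$ and $G_0$ gives
$$g(F)=2\big(k_H(U)-(4n+1)+|U|\big),\qquad g^*(F)=2(|U'|-b).$$
So $F$ contributes exactly when $U$ is a forest and $U'$ contains at most one edge of each triple.

In that case $|U|\le4n$ and $|U'|\le2n$. But $U\cup U'$ contains all $6n$ edges. Hence $U$ is a good tree and $U'$ is its complement. Conversely, each good tree determines exactly one such $F$. It has $k(F)=k^*(F)=1$, so it contributes $1$. This proves (12), and completes the proof of Theorem C. ∎

### Proof of Corollary D

If $y=0$, only forests contribute to $R$, and they have genus zero. So $R=T(G;x,1)$, which by [JVW] is easy for $x=1$ and hard otherwise.

If $y\ne0$, fix a square root of $y$. Then (1) gives
$$R(G;x,y,z)=(\sqrt y)^{\,g(E)}\,K\big(G;\,x-1,\ y,\ z\sqrt y,\ 1/\sqrt y\big).\tag{13}$$
At this point $YB^2=1$ and $AB=z$. Cases 1 and 2 of Theorem C together become $z=1$ and $(x,y+1)\in\mathcal E$. Case 3 cannot occur, since it has $YB^2=2$. Case 4 becomes $(x,y,z)=(-1,-2,\pm\frac12)$. ∎
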